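\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\def\e{\epsilon}\def\k{\kappa}\def\s{\sigma}\def\z{\zeta}\def\G{\Gamma}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cF{{\cal F}}
\def\sm{\setminus}\def\Pr{\mathbb{P}}\def\E{\mathbb{E}}

\title{Rainbow Matchings in Arbitrarily Colored Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the random bipartite graph $G_{n,n,p}$, where $p$ is large enough for the minimum degree $\delta(G)$ to tend to infinity. We show that w.h.p. every edge coloring of $G$ that uses no color more than $(1-o(1))\delta(G)$ times has a rainbow perfect matching. This bound is asymptotically best possible for every such $p$. We also show that w.h.p. every coloring of $G=G_{n,p}$ that uses no color more than $(\frac12-o(1))\delta(G)$ times has a rainbow 2-factor. Both results come from a deterministic theorem, which covers expanders of large constant degree. Nothing is assumed about how often a color occurs at a single vertex.
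\end{abstract}

\section{Introduction}
A subgraph of an edge colored graph is {\em rainbow} if no two of its edges share a color. A coloring is {\em $b$-bounded} if no color is used more than $b$ times. Bal and Frieze \cite{BF} showed that $Kn\log n$ random edges, colored at random with $n$ colors, contain a rainbow perfect matching w.h.p. Here we let an adversary color the random graph after seeing it, and we ask how large the color classes can safely be.

Let $G_{n,n,p}$ be the binomial random bipartite graph with $n$ vertices on each side. Write $\delta(G)$ for the minimum degree of $G$.

\begin{theorem}\label{th1}
Fix $\e>0$, and let $np=\log n+\omega\log\log n$, where $\omega\to\infty$ and $p\le1$. Then w.h.p.
\begin{enumerate}[(a)]
\item every $(1-\e)\delta(G)$-bounded coloring of $G=G_{n,n,p}$ contains a rainbow perfect matching;
\item every $\frac12(1-\e)\delta(G)$-bounded coloring of $G=G_{n,p}$ contains a rainbow 2-factor.
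\end{enumerate}
\end{theorem}

The condition on $p$ says just that $\delta(G)\to\infty$. Part (a) becomes false for every such $p$ if $1-\e$ is replaced by $1+\e$; see Section \ref{random}. The same is true of (b), at least when $np/\log n\to\infty$, since the adversary can then use fewer than $n$ colors.

We deduce Theorem \ref{th1} from a deterministic result. It says that in an expander, a fractional rainbow perfect matching with a little room in every color guarantees a genuine one. For edge weights $w$, let $w(S,T)$ be the total weight of the edges between $S$ and $T$.

\begin{theorem}\label{th2}
For all $\e,\k>0$ there is $\alpha>0$ for which the following holds. Let $G$ be an edge colored bipartite graph with parts $A,B$ of size $n$. Suppose that there are weights $w:E(G)\to[0,\alpha]$ such that
\begin{enumerate}[(i)]
\item the edges at each vertex have total weight $1\pm\alpha$;
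\item the edges of each color have total weight at most $1-\e$;
\item $w(S,T)\le |S||T|/(\k n)+\alpha\sqrt{|S||T|}$ for all $S\subseteq A$ and $T\subseteq B$;
\item every set $U$ of at most $n$ vertices sends weight at least $\k|U|$ to its complement.
\end{enumerate}
Then $G$ contains a rainbow perfect matching.
\end{theorem}

If (i) holds and (iii) holds with $\k=1$, then a set $U=S\cup T$ of size at most $n$ sends out weight at least
\begin{equation}\label{auto}
(1-\alpha)|U|-2w(S,T)\ge(\tfrac12-2\alpha)|U|.
\end{equation}
So in this case (iv) is automatic.

\begin{corollary}\label{cor}
For every $\e>0$ there is $\alpha>0$ such that the following hold when $d\ge1/\alpha$ and $\lambda\le\alpha d$. Every $(1-\e)d$-bounded coloring of a $d$-regular bipartite graph with second singular value at most $\lambda$ contains a rainbow perfect matching. Every $\frac12(1-\e)d$-bounded coloring of an $(n,d,\lambda)$-graph contains a rainbow 2-factor.
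\end{corollary}
\begin{proof}
For the first statement take $w=1/d$ and use the expander mixing lemma and \eqref{auto}. For the second, apply the first to the bipartite double cover, in which both copies of an edge keep its color. A rainbow perfect matching of the cover gives a permutation with no cycle of length one or two, and hence a rainbow 2-factor.
\end{proof}

In particular this applies to random regular graphs of large constant degree.

Earlier work begins with Erd\H{o}s and Spencer \cite{ES}, who found a rainbow perfect matching in every $(n-1)/16$-bounded coloring of $K_{n,n}$. The constant was raised to $27/256$ in \cite{BFPS}. Pokrovskiy and Sudakov \cite{PS} asked whether $1-o(1)$ is correct, which is the case $p=1$ of Theorem \ref{th1}(a). Montgomery, Pokrovskiy and Sudakov \cite{MPS} proved this for proper colorings. Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP} found almost perfect rainbow matchings in $n$-bounded colorings of $K_{n,n}$; see also the related theorem of Kahn and Kayll \cite{KK}.

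Much less was known for sparse graphs, which are our concern. Cooper and Frieze \cite{CF} found the threshold for $G_{n,p}$ to have a rainbow Hamilton cycle under every $b$-bounded coloring, for constant $b$. Coulson, Keevash, Perarnau and Yepremyan \cite{CKPY} studied $\mu n$-bounded colorings of dense graphs and raised the corresponding problem for random graphs. The closest result to ours is that of Aigner-Horev, Hefetz and Person \cite{AHP}. They find rainbow Hamilton cycles in $\mu np$-bounded colorings of sparse pseudorandom graphs, even resiliently, where $\mu$ is a sufficiently small constant. We obtain the optimal constant, but for perfect matchings and 2-factors only. We conjecture that the 2-factor in Theorem \ref{th1}(b) can be taken to be a Hamilton cycle.

\section{Outline of the paper}
We first round the weights, so that $G$ has large constant degree $d$ and $n$ is much larger than $d$. All local estimates are then enforced by the local lemma.

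The difficulty is that a color may occupy a large fraction of the edges at a vertex. A vertex may see only two colors. So the nibble does not apply directly, and we cannot set aside a random set of colors for later use. As in \cite{CCHMP}, we deal with such colors by matching them to vertices. A color matched to $v$ is used only at $v$, so it causes no conflict. To get a perfect matching, however, no vertex that needs a color of its own can be missed. Lemma \ref{assign} finds a matching of colors to vertices that is both exact and pseudorandom.

This is not enough, because the edges that remain available may form a disconnected graph with unbalanced components. We therefore begin by choosing a sparse random set $W$ of vertices, some of which receive two colors. Not every pair of colors can be spared, but Section \ref{heavy} shows that enough pairs can. In Section \ref{abs} we show that this makes $W$ a robust expander. In Section \ref{repair} we repair the fractional matching on the rest of the graph. We then assign colors, cover almost everything outside $W$ by a nibble, and finish with Hall's theorem.

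Section \ref{round} contains three rounding lemmas, Section \ref{main} proves Theorem \ref{th2}, and Section \ref{random} proves Theorem \ref{th1}.

\section{Three rounding lemmas}\label{round}
Besides the inequalities of Chernoff, Hoeffding and McDiarmid, we use two facts. The first is the local lemma with $x_E=e^{\mu|E|}\Pr(E)$; for its last assertion see \cite{HSS}.

\begin{fact}\label{LLL}
Consider finitely many bad events determined by $N$ independent variables, and let $|E|$ be the number of variables on which an event $E$ depends. Let $0<\mu\le1$. Suppose that for each variable, the sum of $e^{\mu|E|}\Pr(E)$ over the bad events depending on it is at most $\mu/2$. Then no bad event occurs with probability at least $e^{-\mu N}$. Conditioning on this multiplies the probability of any event $E'$ by at most $e^{\mu|E'|}$.
\end{fact}

\begin{fact}[Kim and Vu \cite{KV}]\label{KV}
Let $X$ be a multilinear polynomial of degree at most two, with nonnegative coefficients, in $N$ independent Bernoulli variables. Let $E'$ bound the expectations of its partial derivatives of positive order, and let $E=\max\{\E X,E'\}$. Then for $\lambda>1$ we have $|X-\E X|=O(\lambda^2\sqrt{EE'})$ with probability $1-O(Ne^{-\lambda})$.
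\end{fact}

\subsection{Reduction to constant degree}
\begin{lemma}\label{reduce}
It suffices to prove the following, for $0<\e<1/10$ and $0<\k<1$, when $d$ is a sufficiently large power of two and $n\ge n_0(d)$. Let $G$ be bipartite with parts of size $n$ and degrees $d\pm d^{2/3}$. Suppose that
\begin{align}
e(S,T)&\le d|S||T|/(\k n)+d^{2/3}\sqrt{|S||T|}&&\text{for }S\subseteq A,\ T\subseteq B,\label{E1}\\
e(U,U^c)&\ge\k d|U|&&\text{for }|U|\le n.\label{E2}
\end{align}
Then every $(1-2\e)d$-bounded coloring of $G$ contains a rainbow perfect matching.
\end{lemma}
\begin{proof}
We use the argument of Bilu and Linial \cite{BL}. Take $\alpha$ very small in terms of $d$, and note that (i) forces $n\ge1/\alpha-1$. After a negligible change, all weights are dyadic rationals. Suppose that they are multiples of $2^{-i}<1/d$, and let $E_i$ consist of the edges whose weights are odd multiples. Each vertex and each color has at most $\Delta=2^{i+1}$ edges in $E_i$. Give these edges independent random signs.

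It is bad if the signs at a vertex or in a color have sum exceeding $10\sqrt{\Delta\log\Delta}$ in absolute value. It is also bad if $S\cup T$ is connected in $E_i$ and the signs between $S$ and $T$ have sum exceeding $10\sqrt{\Delta\log\Delta\,|S||T|}$ in absolute value. The latter event has probability at most $\Delta^{-10s}$, where $s=|S|+|T|$. It depends on at most $\Delta s$ signs, and each vertex lies in at most $(e\Delta)^s$ connected sets of size $s$. So Fact \ref{LLL} applies with $\mu=1/\Delta$. By the Cauchy--Schwarz inequality, the resulting bound extends to all pairs $S,T$.

Change each weight in $E_i$ by $2^{-i}$ times its sign, and repeat until every weight is $0$ or $1/d$. The weight of a vertex or color changes in total by $O(\sqrt{\log d/d})$, and $w(S,T)$ changes by at most $\sqrt{|S||T|}$ times this. The weight leaving $U$ is the sum of its vertex weights minus twice the weight inside $U$. So the edges of weight $1/d$ form a graph of the stated kind, with $\e/3$ and $\k/2$ in place of $\e$ and $\k$.
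\end{proof}

Until the end of Section \ref{main}, $G$ is as in Lemma \ref{reduce}. Implicit constants depend only on $\e$ and $\k$, and other asymptotic notation refers to $d\to\infty$. Define constants
$$\theta=\e/10,\quad k=\lceil3/\e\rceil,\quad R=\lceil10k/\e\rceil,\quad\e'=\e/(2k),\quad\theta'=\e'/20.$$
Define also
$$\rho=d^{-\beta},\quad\z=\rho^3,\quad\eta=\rho^{1000},\quad D=\eta^{-30R},\quad q=D^{-10},\quad\tau=q^{100},\quad K=2/\eta,$$
where the constant $\beta>0$ is chosen so that $\tau=d^{-1/1000}$. We record a consequence of \eqref{E1}. If $S$ lies on one side and $f\ge\tau^5$, then
\begin{equation}\label{small}
|S|\le\k fn/20\ \text{ and }\ e(S,T)\ge fd|S|\quad\text{imply}\quad|T|\ge10|S|.
\end{equation}

An event is {\em rare} if it has probability $d^{-\omega(1)}$. A family of events or functions is {\em local} if each member involves $d^{O(1)}$ variables and each variable is involved in $d^{O(1)}$ members. Apply Fact \ref{LLL} with $\mu=d^{-C}$ for a large constant $C$. It shows that a local family of rare events on $d^{O(1)}n$ variables is avoided with probability at least $e^{-n/d}$. We may therefore avoid, at the same time, any event of probability at most $e^{-2n/d}$.

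\subsection{An exact pseudorandom assignment}
Let $H$ be a bipartite graph between {\em agents} and colors, with $d^{O(1)}n$ vertices and maximum degree $d^{O(1)}$. Some of the agents are vertices of $G$. Let $y\ge0$ be edge weights on $H$, with total $y(v)$ at $v$. Assume that $y(v)\le1$ for agents and $y(c)\le1-\theta'$ for colors. An agent is {\em compulsory} if $y(v)=1$. Put $p(v)=1-y(v)$ for all vertices of $H$.

A {\em test} is a multilinear polynomial $f$ of degree at most two, with nonnegative coefficients, in variables indexed by the vertices of $H$ that are not compulsory. Let $f_v$ be the sum of the coefficients of the monomials containing $v$. Put $\|f\|=(\sum f_v^2)^{1/2}$, and let $Q(f)$ be the sum of the quadratic coefficients.

\begin{lemma}\label{assign}
Let $\cF$ be a local family of tests, and let $\cF'$ be a family of at most $e^{2qn}$ linear tests. For each $j\in V(G)$ let $a_j:E(H)\to[0,d^{-0.99}]$ be supported on edges at the $G$-neighbors of $j$. Then there is a matching $\s$ of $H$ that covers all compulsory agents, and a symmetric relation under which each vertex is {\em tied} to at most $\tau^{-1/2}$ others, with the following properties. Here $u$ is the indicator vector of the uncovered vertices.
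\begin{enumerate}[(R1)]
\item If $f\in\cF$ and each quadratic monomial of $f$ involves one agent and one color, then $f(u)\ge f(p)-\|f\|\log^3d$.
\item If $f\in\cF$, then $f(u)$ with the monomials of tied pairs omitted is at most $f(p)+\|f\|\log^3d+\tau^{1/2}Q(f)$.
\item If $f\in\cF'$, then $|f(u)-f(p)|\le\|f\|\sqrt{qn}\log^2d$.
\item $\sum_j(a_j(\s)-a_j\cdot y)^2\le d^{-1/20}n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We merge matchings in pairs, as in swap rounding \cite{CVZ} and in \cite{CCHMP}. The point is that an alternating path, however long, changes $u$ at only two vertices.

Let $t=C\log_2d$ for a large constant integer $C$. By total unimodularity we can round $2^ty$ to an integer vector, moving every entry and every vertex total by less than one. K\H{o}nig's theorem splits this vector into $2^t$ matchings, each covering the compulsory agents. Their average differs negligibly from $y$. We now halve the number of matchings $t$ times.

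Suppose that $2^i$ matchings remain, and let $\bar u$ be the average of their indicator vectors of uncovered vertices. Pair them up. For each pair, delete $O(d)$ edges so that no component of the symmetric difference contains more than $n/d$ vertices of $G$. Call these deletions {\em cuts}. There are $d^{O(1)}$ cuts in the entire process. Measure distance in $H$, after joining any two vertices that occur in the same member of $\cF$. Since $n\ge n_0(d)$, we can keep all cuts at mutual distance greater than any prescribed function of $d$. In particular, each member of $\cF$ is affected by at most one cut.

Now merge each pair. Keep the common edges, and in each component $P$ take the edges of one matching or the other, according to a random sign $s_P$. A path changes $\bar u$ by $\pm2^{-i}$ at its two ends and nowhere else. The two changes are equal if the ends are an agent and a color, and opposite otherwise. So the expected change in a monomial $\bar u(v)\bar u(v')$ is $\pm4^{-i}$ times the number of paths with ends $v,v'$, with a plus sign for an agent and a color.

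Add up the absolute values of these expected changes over the levels. Declare $v,v'$ tied at the first level that takes their sum above $\tau^{1/2}$. This is known before the signs of that level are chosen. For fixed $v$, the total over all $v'$ is at most $\sum_i2^{i-1}4^{-i}<1$, which bounds the number of ties. For (R2) we follow a stopped version of $f(\bar u)$, in which a monomial is frozen just before its pair becomes tied. The expected changes of the stopped test add up to at most $\tau^{1/2}Q(f)$, and its final value is at least the quantity in (R2). For (R1) we follow $f(\bar u)$ itself, whose expected changes are nonnegative.

At one level, the squares of the effects of the individual signs on a test sum to $O(\|f\|^2)$. By McDiarmid's inequality, a deviation of $\|f\|\log d$ is rare. Also, with probability $1-e^{-qn}$, no member of $\cF'$ deviates by more than $O(\|f\|\sqrt{qn})$. Condition on avoiding the rare events for $\cF$. By Fact \ref{LLL}, we then have $|\E s_Ps_{P'}|=d^{-\omega(1)}$ for $P\ne P'$.

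Consider (R4). If $X\subseteq V(G)$ and $|X|\le n/d$, then \eqref{E1} shows that $O(d^{-7/15}|X|)$ vertices have more than $d^{0.9}$ neighbors in $X$. Hence $\sum_j\deg(j,X)^2=O(d^{1.9}|X|)$. The sign $s_P$ changes the average value of $a_j$ by at most $2^{-i}d^{-0.99}\deg(j,P)$. So the expected squared $\ell^2$ norm of the change at this level is $O(d^{-0.08}n)$, the cross terms being negligible. By Markov's inequality we can choose the signs so that this norm is $O(d^{-0.04}\sqrt n)$ and all the bounds on the tests hold.

After $t$ levels we have a matching that satisfies (R1)--(R4) with room to spare. It may miss some compulsory agents at the cuts. We cover these one at a time. Call a color an {\em exit} if it is not matched to a compulsory agent. Let $F$ be the set of colors within distance five of the exits used so far, so $|F|=d^{O(1)}$.

Given an uncovered compulsory agent $v$, let $S_0=\{v\}$. Let $S_{i+1}$ consist of $v$ and the compulsory agents matched into $N(S_i)$. These sets increase. As long as $N(S_i)$ contains no exit outside $F$, we have $|S_{i+1}|\ge(1+\theta')|S_i|-|F|$. So one of two things happens. Either we reach an exit outside $F$ within $d^{O(1)}+O(\log n)$ steps, or the sets stabilize at a size of at most $|F|/\theta'$. In the second case $|N(S_i)|\ge|S_i|$ still provides an exit, within distance $d^{O(1)}$ of $v$. In either case switch along a shortest alternating path to the exit, releasing the agent that held it, if there is one.

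Each repair changes one variable of the tests, at or next to its exit. Exits of the first kind are far from each other by the choice of $F$. Exits of the second kind are far from each other because the cuts are. So the repairs change at most two variables of each member of $\cF$. The cuts and repairs change only $d^{O(1)}$ variables and $d^{O(1)}\log n$ edges in all. Thus (R1)--(R4) survive.
\end{proof}

\subsection{A local nibble}
We need a version of R\"odl's nibble \cite{R} in which the number of vertices is unrestricted.

\begin{lemma}\label{nibble}
Consider a hypergraph with edges of size two or three and maximum degree at most $2d$. Let $z$ be edge weights with total at most $1$ at each vertex and at most $\tau^{1/2}$ on each pair. Call a vertex {\em full} if its total is at least $1-q^{3/2}$. Suppose that we are given a local family of functions $a$ from the full vertices to $[0,\tau^{1/2}]$, each with $\|a\|_1\le q^{-2}$. Then there is a matching for which each $a$ has total $O(q^{3/2})(1+\|a\|_1)$ on the uncovered vertices.
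\end{lemma}
\begin{proof}
Add singleton edges to make every vertex total equal to one. Let $\gamma=q^{10}$ and $s_i=(1-\gamma)^i$. In round $i$, give each surviving edge the weight $z_i(e)=z(e)/s_i^{|e|-1}$ and activate it independently with probability $\gamma z_i(e)$. Keep the activated edges that are not singletons and meet no other activated edge. Delete the vertices of all activated edges. Stop when $s_i\le q^2$.

Suppose that all vertex totals in round $i$ are $1\pm\alpha_i$, where $\alpha_i\le1/10$. Pair totals are at most $\tau'=2\tau^{1/2}q^{-4}$. Take any weighted family of sets $J$ of size at most two, of total weight $b\le q^{-2}$, with weight at most $\tau'$ on each vertex. Form the weighted counts of
\begin{enumerate}[(1)]
\item the activated edges meeting $J$;
\item the activated singletons meeting $J$;
\item the pairs of distinct activated edges $f,f'$ such that $f$ meets $J$ and $f'$ meets $J\cup f$.
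\end{enumerate}
In (1), a set $J$ contributes $\gamma|J|(1\pm\alpha_i)+O(\gamma\tau')$ in expectation. The count (3) has mean $O(\gamma^2b)$. All expected derivatives are $O(\tau')$. By Fact \ref{KV}, a deviation of $\gamma^2$ in any of these counts is rare.

We apply this to the families $\{e\sm v:e\ni v,\ |e|>1\}$ weighted by $z_i$, and to the surviving vertices weighted by each $a$. We avoid all the resulting rare events. Inclusion--exclusion gives $\alpha_{i+1}\le(1+3\gamma)\alpha_i+O(\gamma^2)$, so $\alpha_i=O(\gamma s_i^{-3})=O(q^4)$ throughout.

Let $m_i$ be the surviving weight of a function $a$. Then $m_{i+1}\le(1-0.9\gamma)m_i+O(\gamma^2)$. By (2) and (3), the weight deleted without being covered in round $i$ is $O(\gamma q^{3/2}m_i+\gamma^2)$. Summing over the $O(\gamma^{-1}\log d)$ rounds and adding the final $m_i$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{main}
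\subsection{Heavy colors}\label{heavy}
Let $Y(v,c)$ be the fraction of the edges at $v$ that have color $c$. We say that $c$ is {\em heavy} at $v$ if $Y(v,c)\ge\eta$, and {\em large} at $v$ if $Y(v,c)\ge\rho$. A vertex is {\em hard} if its heavy colors have total $Y$-mass at least $1-\theta$. It is {\em very hard} if this holds for its large colors.

Let $\G$ be the bipartite graph of heavy pairs $(v,c)$. Distances and neighborhoods in this section refer to $\G$ unless we say otherwise. Balls of radius $10R$ have size at most $D$. Only $O(\eta^{-2})$ edges of a given color are heavy at both ends. So the heavy pairs at a color have total mass at most $1-\e$, and
\begin{equation}\label{surplus}
|N(S)|\ge(1+0.9\e)|S|\quad\text{for every set $S$ of hard vertices.}
\end{equation}

Fix a vertex $v$. Call two colors {\em equivalent at $v$} if they are equal, or if both lie in $N(S)$ for a set $S\not\ni v$ of hard vertices with $|N(S)|=|S|+1$. Two inequivalent colors can be given to $v$ without violating Hall's condition for the other hard vertices.

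\begin{lemma}\label{classes}
This is an equivalence relation, and each class has mass at most $1-\e$ at $v$.
\end{lemma}
\begin{proof}
Suppose that two such sets $S,S'$ have a common neighbor. Then $|N(S)\cap N(S')|\ge|S\cap S'|+1$, by \eqref{surplus} when $S\cap S'\ne\emptyset$. Hence $S\cup S'$ is another such set. So each class is a single color, for which the bound is clear, or is $N(S)$ for one such $S$. In the latter case $|S|\le k$ by \eqref{surplus}. Count the edges at $S\cup\{v\}$ with colors in $N(S)$. Only $O(1)$ of them are counted twice, so
$$Y(v,N(S))\le(1-\e)(|S|+1)-(1-\theta)|S|\le1-\e.\qedhere$$
\end{proof}

The next lemma shows that such a gift can be paid for locally.

\begin{lemma}\label{local}
Let $\pi$ be a set of at most two inequivalent colors that are heavy at $v$. There are sets of colors $\pi\subseteq P_v\subseteq Z_v$ with $|P_v|\le k$ and $|Z_v|=O(1)$, and a set of hard {\em pinned} vertices other than $v$ that is matched in $\G$ onto $P_v\sm\pi$. All of these lie within distance $R+1$ of $v$. There are also masses $Y'\ge0$ on the heavy pairs of the remaining hard vertices $w\ne v$, such that:
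\begin{enumerate}[(a)]
\item each such $w$ has the same heavy mass under $Y'$ as under $Y$, and $Y'(w,\cdot)=Y(w,\cdot)$ if $w$ is at distance more than $R$ from $v$;
\item colors in $P_v$ get no mass, every color gets at most $1-\e'$, and a color outside $Z_v$ gets at most $\e/4$ more than it got from these vertices under $Y$.
\end{enumerate}
If $\pi=\emptyset$ then $P_v=\emptyset$. If $\pi=\{c\}$ then $P_v$ is the class of $c$.
\end{lemma}
\begin{proof}
On sets of hard vertices avoiding $v$, the function $|N(S)\sm\pi|-|S|$ is submodular and nonnegative. So it has a largest zero $S_0$. Pin $S_0$ by Hall's theorem and put $P_v=N(S_0)\cup\pi$. By \eqref{surplus}, $|P_v|\le k$ and every component of $S_0\cup N(S_0)$ meets $\pi$. So $P_v$ is within distance $2k+1$ of $v$. By maximality, every nonempty set $S$ of remaining hard vertices satisfies $|N(S)\sm P_v|\ge|S|+1$.

View $Y$ as a flow from the remaining hard vertices to colors, and delete the flow into $P_v$. At most $k$ units are lost. Now allow the vertices within distance $R$ of $v$ to reroute. No vertex may send, and no color may receive, less than at present. No vertex may send more than its heavy mass, no color may receive more than $1-\e'$, and $P_v$ receives nothing. Take a maximum flow subject to these rules.

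Suppose that some vertex is still short. It is adjacent to $P_v$. Let $S$ be the set of rerouting vertices that it reaches by augmenting paths, and let $N=N(S)\sm P_v$. Each $c\in N$ receives exactly $1-\e'$, and receives nothing from rerouting vertices outside $S$. So it receives from $S$ at least $\e/2$ more than it did under $Y$. Since $S$ lost at most $k$ and is still short, $|S|<|N|<2k/\e$. As $S\cup N$ is connected, every vertex adjacent to $N$ is within distance $R$ of $v$. So all the flow into $N$ comes from $S$, and $(1-\e')|N|<|S|\le|N|-1$. This gives $|N|>1/\e'=2k/\e$, a contradiction.

Let $Y'$ be the resulting flow. Let $Z_v$ consist of $P_v$ and the at most $4k/\e$ colors that gained more than $\e/4$.
\end{proof}

\subsection{The absorbing set}\label{abs}
Split the edges at $v$ into {\em groups}: one for each heavy color, and one, the {\em rest}, for all other edges. Call a pair of groups {\em allowed} if it is not a pair of distinct equivalent colors and if, when $v$ is very hard, it includes a large color.

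Each vertex independently chooses a {\em profile}, as follows. It draws two groups $g,g'$ independently according to their masses, and it tosses a fair coin. If the coin shows heads and the pair is allowed, the profile is $\{g,g'\}$. Otherwise the profile is $\{g\}$, except that if $v$ is very hard and $g$ is not large, we add a large color not equivalent to $g$. Such a color exists by Lemma \ref{classes}. Thus the profile of a very hard vertex always contains a large color. We apply Lemma \ref{local}, with $\pi$ the set of colors in the profile, to define $P_v$ and $Z_v$.

For any color $c$, and any set $\cA$ of groups at $v$ of total mass $a$, we have
\begin{align}
\Pr(c\notin P_v)&\ge\e/3,\label{alive}\\
\Pr(\text{the profile lies in }\cA)&\le a-\e a(1-a)/3.\label{cross}
\end{align}
For \eqref{alive} it suffices that the coin shows tails, that $g$ is not a color in the class of $c$, and that $g$ is large if $v$ is very hard. This has probability at least $(\e-\theta)/2$.

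For \eqref{cross}, write $st=(s+t)\cdot st/(s+t)$ and recall that $st/(s+t)$ is monotone and superadditive. Apply this to the masses $s,t$ that a class has inside and outside $\cA$. It shows that $g\in\cA$ and $g'\notin\cA$ are equivalent colors with probability at most $(1-\e)a(1-a)$. Similarly, at a very hard vertex, $g\in\cA$ and $g'\notin\cA$ both fail to be large with probability at most $\theta a(1-a)$. So with probability at least $(\e-\theta)a(1-a)/2$, we have $g\in\cA$ but the profile is not in $\cA$.

Each vertex now becomes a {\em candidate} independently with probability $q$. Let $W$ be the set of candidates having no other candidate within distance $10R$. Put $P=\bigcup_{v\in W}P_v$ and $Z=\bigcup_{v\in W}Z_v$. The changes that Lemma \ref{local} makes for different $v\in W$ do not interact, and we make them all. A vertex is {\em special} if it is within distance $R+2$ of $W$. If $w$ is not hard, let $\ell(w)$ be the mass at $w$ of its heavy colors that lie in $Z$. Put $\ell(w)=0$ for hard $w$. An edge is {\em loose} if its color is heavy at neither end.

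We shall need the following sets of edges at a vertex $v$. Each is considered only when the stated condition holds.
\begin{itemize}
\item $B_1(v)$ consists of the edges whose color is not large at $v$, provided that $v$ is not very hard.
\item $B_2(v)$ is a largest set of edges containing each color at most $\tau d$ times, provided that it has size at least $\eta^2d$.
\item $B_3(v)$ consists of the edges $vw$ whose color $c$ has $Y(w,c)\ge\tau^2$, provided that there are at least $\tau d$ of them.
\end{itemize}
In each $B_i(v)$, any one color accounts for an $O(\rho)$ fraction of the edges.

\begin{lemma}\label{core}
The choices can be made so that the following hold.
\begin{enumerate}[(W1)]
\item If $v$ has $m\ge\tau^2d$ edges of some color, then $(1\pm\frac12)qm$ of them go to $W$. At least $\e q|B_i(v)|/10$ edges of $B_i(v)$ go to $W$ and have colors outside $P$.
\item Every vertex has at most $q^{0.8}d$ special neighbors in $G$. Each side of $W$ has size $(1\pm q^{0.8})qn$.
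\item For every vertex $v$ and every color $c$, the sums $\sum_{c'\in Z}Y(v,c')$ and $\sum_w\ell(w)Y(w,c)$, restricted to pairs that are not heavy, are at most $\eta^{1/2}$.
\item Every color has at most $\eta^{1/2}qd$ loose edges inside $W$.
\item There are edges $e_c$ inside $W$, at most one of each color $c\notin P$, with the following property. Let $S\subseteq W\cap A$ and $T\subseteq W\cap B$ satisfy $|S|,|T|>\rho^2qn$ and $|S|+|T|>(1-\z)qn$. Then either some edge between $S$ and $T$ has its color in the profile of one of its ends, or at least $\eta^{-1/4}qn$ of the $e_c$ join $S$ to $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that the local failures of (W1)--(W4) are rare.

By \eqref{alive} and the Chernoff bound, at least $\e q|B_i(v)|/4$ edges $vw\in B_i(v)$ have $w$ a candidate and color outside $P_w$. Such an edge is lost only if a second candidate $w'$ is within distance $10R$ of $w$, or has its color in $P_{w'}$. Given the profiles, the number of losses is bounded by a quadratic polynomial in the candidate indicators. It has mean $O(q^2D|B_i(v)|)$ and expected derivatives $O(q\rho|B_i(v)|)$. By Fact \ref{KV} it is $o(q|B_i(v)|)$. The first assertion of (W1) is proved in the same way, counting only losses of the first kind.

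The number of special neighbors is bounded by a sum of independent terms of size at most $D$, with mean $O(qDd)$. Each sum in (W3) is bounded by a sum of independent terms of size $O(\eta)$, with mean $O(qD)$. The count in (W4) is bounded by a quadratic polynomial with mean at most $q^2d$ and expected derivatives $O(q\eta d)$. So all these failures are rare, and they form a local family. The estimate for the sides of $W$ fails with probability at most $e^{-3n/d}$, by McDiarmid's inequality.

For (W5) we use a fingerprint argument, in the manner of Kleitman and Winston \cite{KW}. We now regard a group together with its vertex as a {\em node} $\nu$, of mass $m_\nu$. Each edge of $G$ joins two nodes. An edge is {\em unusable} if one of its nodes is a rest of mass less than $\eta^{1/10}$. There are $O(\eta^{1/10}dn)$ such edges. Give a usable edge $\nu\nu'$ the weight $1/(qdm_\nu m_{\nu'})$. Let $\Omega(S,T)$ be the weight of the usable edges joining nodes in the profiles of $S$ to nodes in the profiles of $T$. We claim that, with probability at least $1-e^{-3n/d}$, every pair as in (W5) has
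\begin{equation}\label{Omega}
\Omega(S,T)>\z^6qn.
\end{equation}

Suppose that \eqref{Omega} fails, and let $X$ be the set of nodes in the profiles of $T$. For a node $\nu$ on side $A$, let $\psi(\nu)$ be the weight of its usable edges to $X$. Sample $X_0\subseteq X$ at rate $d^{-1/2}$, and let $\psi_0(\nu)$ be $d^{1/2}$ times the weight of the usable edges from $\nu$ to $X_0$. This has mean $\psi(\nu)$ and variance at most $d^{-0.4}$. So we can choose $X_0$ with $|X_0|\le d^{-1/2}n$ and $\sum_\nu|\psi_0(\nu)-\psi(\nu)|\le d^{-0.1}n$.

Let $\cA$ be the set of nodes on side $A$ with $\psi_0(\nu)\le\z^4$. Let $\cB$ be the set of nodes $\nu'$ on side $B$ with at most $\z^2m_{\nu'}d$ usable edges to $\cA$. Since $\Omega(S,T)\le\z^6qn$, all but $2\z^2qn$ vertices of $S$ have their profiles in $\cA$. Counting usable edges, we have
$$\sum_{\nu'\in X}\frac{e(\nu',\cA)}{m_{\nu'}d}=q\sum_{\nu\in\cA}m_\nu\psi(\nu)\le2\z^4qn.$$
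So all but $2\z^2qn$ vertices of $T$ have their profiles in $\cB$. Moreover, at most $2\z^2dn$ edges of $G$, usable or not, join $\cA$ to $\cB$. Write $a_v$ for the mass of $\cA\cup\cB$ at $v$. Counting the edges of $G$ gives $\sum_va_v\le(1+3\z^2)n$.

The pair $(\cA,\cB)$ is determined by $X_0$, so there are at most $\exp(d^{-0.4}n)$ possibilities for it. By \eqref{cross} and Hoeffding's inequality, we may assume that all of them have the following property. On each side, the number of candidates with profile in $\cA\cup\cB$ is at most $q\sum(a_v-\e a_v(1-a_v)/3)+\z^2qn$, the sum being over that side. Since $|S|+|T|>(1-\z)qn$, it follows that
$$\sum_va_v(1-a_v)=O(\z n)\quad\text{and}\quad\sum_va_v\ge(1-2\z)n.$$

Let $S^*$ and $T^*$ be the sets of vertices in $A$ and $B$ with $a_v>1/2$. Then $|S^*|,|T^*|\ge\rho^2n/2$, and $|S^*|+|T^*|\ge(1-O(\z))n$, and $e(S^*,T^*)=O(\z dn)$. As $G$ is nearly regular, we also get $e(A\sm S^*,B\sm T^*)=O(\z dn)$. So only $O(\z dn)$ edges leave $S^*\cup(B\sm T^*)$. This contradicts \eqref{E2}, because $\z=\rho^3$, and proves the claim.

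We can thus fix choices satisfying (W1)--(W4) and \eqref{Omega}. Suppose that the first alternative of (W5) fails for $S,T$. Then all of $\Omega(S,T)$ comes from edges between two rests. So at least $\z^6\eta^{1/5}q^2dn$ loose edges join $S$ to $T$. By (W4) and $|P|=O(qn)$, at most half of them have colors in $P$.

For each $c\notin P$, choose $e_c$ uniformly among its loose edges inside $W$, if it has any. By (W4), the expected number of the $e_c$ that join $S$ to $T$ is at least $\z^6\eta^{-3/10}qn/2\ge2\eta^{-1/4}qn$. The Chernoff bound and a union bound over the $2^{|W|}$ pairs complete the proof.
\end{proof}

\subsection{Repairing the fractional matching}\label{repair}
\begin{lemma}\label{frac}
There are weights $x:E(G-W)\to[0,K/d]$ whose total at each vertex lies in $[1-q^{1.7},1]$, with the following properties. A color of $P$ carries weight only at the pinned vertex matched to it, if there is one, and a pinned vertex has weight only on that color. Every other color has total weight at most $1-\e'/2$.
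\end{lemma}
\begin{proof}
Give weight zero to the edges with two special ends. Give weight $1/d$ to an edge with no special end, unless its color is in $Z$, in which case it gets zero. Weight the other edges at a special vertex $v\notin W$ as follows.
\begin{itemize}
\item If $v$ is pinned, its edges of the color matched to it share one unit equally, and its other edges get zero.
\item If $v$ is hard and not pinned, its edges of a heavy color $c$ share $Y'(v,c)$ equally. Its other edges get $1/d$, or zero if their color is in $Z$.
\item If $v$ is not hard, its edges with colors in $Z$ get zero, and its other edges with heavy colors get $1/d$. The remaining edges get $(1+\ell(v)/m)/d$, where $m>\theta$ is the mass of the rest at $v$.
\end{itemize}
Here each share is computed from the degrees in $G$, before any edges are set to zero.

By (W2) and (W3), every vertex of $G-W$ has total $1\pm O(\eta^{1/2})$. A color in $Z\sm P$ has total at most $1-\e'$, by Lemma \ref{local}. A color outside $Z$ has total at most $1-\e+\e/4+O(\eta^{1/2})$, by Lemma \ref{local} and (W3).

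Set a target total of $1$ on the smaller side of $G-W$. On the other side, set the target to be the ratio of the two sizes, which is at least $1-q^{1.7}$ by (W2). Rescale the edges at each special vertex so that it meets its target. The other vertices then miss their targets by $O(\eta^{1/2})$, and the errors on the two sides have equal sums.

Let $G'$ be the graph on the vertices that are not special, formed by the edges with colors outside $Z$. Each of these vertices has all but $O(\eta^{1/2}d)$ of its edges in $G'$. So $G'$ satisfies \eqref{E2} with $\k/2$, for sets of at most half its vertices. By the max-flow min-cut theorem, we can correct all the errors by changing each weight in $G'$ by $O(\eta^{1/2}/d)$. These last two steps change the color totals by $O(\eta^{1/2})$.
\end{proof}

\subsection{Assigning the colors}\label{colors}
Let $x(v,c)$ be the weight of the edges of color $c$ at $v$. An edge of $G-W$ of color $c$ is {\em owned} by its end $v$ if $x(v,c)\ge\tau$. If both ends qualify, it is owned by its end in $A$. Only $O(\tau^{-2})$ edges at any vertex have both ends qualifying. An edge with no owner is {\em light}. An edge that is owned by one end is {\em received} by the other.

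Let $h(v,c)$ be the weight of the edges of color $c$ owned by $v$, and let $h(v)=\sum_ch(v,c)$. If $x(v,c)\ge\tau$, then $h(v,c)\ge\tau/2$, and $v$ has at least $\tau^2d$ edges of color $c$. Put
$$y(v,c)=\begin{cases}h(v,c)/h(v)&\text{if }h(v)\ge1-\theta',\\ h(v,c)&\text{otherwise.}\end{cases}$$
In the first case $v$ is compulsory. Pinned vertices are compulsory and keep the colors matched to them. The other vertices of $G-W$ will be agents in Lemma \ref{assign}.

For each color $c\notin P$ we add some dummy agents, adjacent only to $c$. There are two dummies $c_1,c_2$ of weight $\theta'$. There is also a dummy $c_w$ for each $w\in W$ with $Y(w,c)\ge\tau^2$. It has weight $\theta'$ if $c$ is heavy at $w$, and weight $\theta'\tau^2/2$ otherwise. A color is heavy at no more than one vertex of $W$, so its dummies have total weight at most $4\theta'$. By Lemma \ref{frac},
\begin{equation}\label{room}
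p(c)\ge\theta'+(\text{weight of the light edges of color }c).
\end{equation}

In the notation of Lemma \ref{assign}, put $\xi_v=u(v)/p(v)$ for colors and for vertices that are not compulsory. Put $\xi_v=1$ for compulsory vertices. Write $c(e)$ for the color of $e$. We put the following tests in $\cF$.
\begin{enumerate}[(T1)]
\item For each $v$ and each $c$ with $h(v,c)>0$: the sum of $x(vw)\xi_w/y(v,c)$ over the edges of color $c$ owned by $v$.
\item For each $v$: the sum of $x(vw)\xi_w\xi_{c(vw)}$ over the light edges at $v$.
\item For each $c$: the sum of $x(vw)\xi_v\xi_w$ over the light edges of color $c$.
\end{enumerate}
Each of these has $\|f\|=O(\tau^{1/2})$ and $Q(f)=O(1)$.

We also use $\cF$ to secure edges into $W$. Consider the edges $vw\in B_i(v)$ with $w\in W$ and with color $c\notin P$, as counted in (W1). Attach the dummy $c_w$ to such an edge if $i=3$ or if $c$ is heavy at $w$. Otherwise attach $c_1$. Call the edge an {\em option} in $B_i(v)$ if its dummy is matched. The number of options is a constant minus a linear test. For $i=1,2,3$ its value at $p$ is respectively $\Omega(qd)$, $\Omega(q\eta^2d)$ and $\Omega(q\tau^3d)$. The corresponding norms are $O(qd\sqrt\rho)$, by (W1), $O(d\sqrt\tau)$ and $O(\sqrt d)$. So (R2) will give
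\begin{equation}\label{options}
\Omega(qd),\quad\Omega(q\eta^2d),\quad\text{at least }\tau^5d\quad\text{options in }B_1(v),\ B_2(v),\ B_3(v)\text{ respectively.}
\end{equation}

For each pair $S,T$ in the second alternative of (W5), we put in $\cF'$ the sum of $u(c_2)$ over the colors $c$ for which $e_c$ joins $S$ to $T$. There are $m\ge\eta^{-1/4}qn$ such colors, and the error in (R3) is at most $m\eta^{1/8}\log^2d$. So at least one of these dummies $c_2$ will be matched.

Finally we define the functions $a_j$. They are supported on the pairs $(v,c)$ for which $vj$ is an edge of color $c$ and $y(v,c)>0$.
\begin{itemize}
\item For $j\notin W$, let $a_j(v,c)=x(vj)/y(v,c)$ if $v$ owns $vj$, and zero otherwise. Then $a_j\cdot y$ is the weight received by $j$.
\item For $j\in W$, let $a_j(v,c)$ be the reciprocal of the number of edges of color $c$ at $v$. Then $a_j\cdot y\le4K$.
\end{itemize}
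Pinned vertices contribute the same to $a_j(\s)$ as to $a_j\cdot y$. Now apply Lemma \ref{assign}. Call a vertex of $G-W$ {\em active} if it is matched to a color $\s(v)$, and {\em passive} otherwise.

\subsection{An almost perfect matching}
We form a weighted hypergraph. An edge $vw$ that is owned by $v$ and has color $\s(v)$ gives the pair $\{v,w\}$, with weight $x(vw)\xi_w/y(v,\s(v))$. A light edge $vw$ of color $c$ gives the triple $\{v,w,c\}$, with weight $x(vw)\xi_v\xi_w\xi_c$. We keep only edges of positive weight. Thus triples use only unmatched colors, and every matching in this hypergraph is a rainbow matching of $G-W$. All pair totals are $O(\tau)$.

We adjust the weights in three steps.

First, delete the triples whose two vertices are tied. By (R2) for (T3), and by \eqref{room}, every color now has total at most $1$. Each vertex loses a negligible amount.

Second, consider the light edges at a vertex $v$ with $\xi_v>0$. By (R1) and (R2) for (T2), their total is at least its intended value minus $O(\tau^{1/3})$. It is at most the intended value plus $O(\tau^{1/3})$ if we omit the edges $vw$ whose color is tied to $w$. Remove any further excess from these omitted edges. A vertex $w$ is tied to at most $\tau^{-1/2}$ colors, so it loses only $O(\tau^{1/2})$ through such reductions by its neighbors.

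Third, call $j\in V(G)$ {\em irregular} if $|a_j(\s)-a_j\cdot y|>\tau^{1/3}$. By (R4) there are at most $d^{-0.049}n$ irregular vertices. Delete all edges received by irregular vertices. This removes weight at most $d^{-0.038}n$ in all.

Let $s$ be the $x$-total at $v$. Up to an error of $O(\tau^{1/3})$, and apart from the third step and the received weight of irregular vertices, the total at $v$ is now as follows. It is $s$ if $v$ is compulsory. It is $1$ if $v$ is active but not compulsory, by (T1). It is $(s-h(v))/(1-h(v))$ if $v$ is passive. In all cases this lies in $[1-O(q^{1.7}),1]$. After scaling by $1-O(\tau^{1/3})$, we can apply Lemma \ref{nibble}.

A vertex that is not full is either an active vertex that lost at least $q^2$ of its owned edges' weight in the third step, or an irregular vertex that receives $x$-weight at least $q^2$. So at most $d^{-1/30}n$ vertices of $G-W$ are not full. If such a vertex $v$ is passive, then $B_3(v)$ is defined. Also, every passive vertex $v$ has $x$-weight at least $\theta'/3$ on colors with $x(v,c)<\tau$. Hence $|B_2(v)|\ge\theta'd/(3K)\ge\eta^2d$, and $B_2(v)$ is defined.

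We use three kinds of functions in Lemma \ref{nibble}.
\begin{itemize}
\item We split the full vertices of $G-W$ into sets of size about $\tau^{-1/2}$ and take $\tau^{1/2}$ times the indicator of each set.
\item For each color $c$, we give each full passive vertex $v$ the fraction of its options in $B_2(v)$ that have color $c$. By \eqref{options} the total is $O(q^{-1}\eta^{-2})$.
\item For each $j\in W$ that is not irregular, we give each full active vertex $v$ the value $a_j(v,\s(v))$. The total is at most $5K$.
\end{itemize}
Let $M$ be the resulting rainbow matching. Call the vertices of $G-W$ that it misses {\em holes}. By the first kind of function, there are $O(q^{3/2}n)$ holes.

\subsection{Completing the matching}
A {\em picker} is either a vertex of $W$ that is not very hard, or a full passive hole. Each picker $v$ chooses $k_0=\lceil20/\beta\rceil$ of its options, independently and uniformly. It uses $B_1(v)$ in the first case and $B_2(v)$ in the second. We want the following to hold.
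\begin{enumerate}[(P1)]
\item Distinct pickers never choose edges of the same color $c$ with $c_1$ matched.
\item Let $S$ be a set of at most $\rho^2qn$ pickers of one kind, on one side. Then their picks reach at least $10|S|$ vertices of $W$.
\end{enumerate}

Fix $c$ with $c_1$ matched, and add up over all pickers the fraction of their options that have color $c$. We claim that the sum is $O(\rho)$. The holes contribute $O(q^{1/2}\eta^{-2})$, by the second kind of function above. The relevant options of pickers in $W$ are not heavy at their other ends. They are therefore loose, or else heavy but not large at the picker, and $c$ is heavy at no more than one vertex of $W$. By (W1) and (W4) there are $O(\rho qd)$ such options, and the claim follows from \eqref{options}. So the failures of (P1) that involve a given pick have total probability $O(\rho)$.

If (P2) fails, then it fails for some pair $S,T$ with $S\cup T$ connected in $G$, where $T$ contains all the picks of $S$ and $|T|<10|S|$. By \eqref{E1} and \eqref{options}, the average over $S$ of the fraction of options that end in $T$ is at most $\rho$. For holes we use here that $|S|=O(q^{3/2}n)$. By the AM--GM inequality, all picks land in $T$ with probability at most $\rho^{k_0|S|}\le d^{-20|S|}$. A picker lies in at most $(6d)^{11s}$ such pairs with $|S|=s$. So Fact \ref{LLL}, with $\mu=1$, gives picks satisfying (P1) and (P2).

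Let $F$ be the graph on $W$ and the holes whose edges are:
\begin{itemize}
\item the edges at each $w\in W$ whose color is in its profile;
\item the edges of color $\s(v)$ at each active hole $v$;
\item the edges of color $c$ at $w$, whenever $c_w$ is matched;
\item the edges $e_c$ for which $c_2$ is matched;
\item the picks.
\end{itemize}
In $F$, all edges of any one color share a vertex, and no color of $M$ occurs. So it suffices to find a perfect matching of $F$.

Let $S$ be a set of vertices on one side of $F$ with $|S\cap W|\le\rho^2qn$. We show that $|N_F(S)|\ge|S|$. The vertices of $F$ are of five kinds, so it suffices to prove $|N_F(S)|\ge10|S|$ when all vertices of $S$ are of the same kind.
\begin{itemize}
\item For the two kinds of pickers, this is (P2).
\item A very hard vertex of $W$ has a large color in its profile. By (W1) it has at least $\rho qd/3$ edges of $F$ into $W$, so \eqref{small} applies.
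\item A hole that is not full has at least $\tau^5d$ edges of $F$ into $W$, by (W1) if it is active and by \eqref{options} if it is passive. There are at most $d^{-1/30}n$ such holes, so \eqref{small} applies.
\item For full active holes, \eqref{small} applies when $|S|\le\tau^6n$. Suppose that $S$ is larger. Let each $v\in S$ spread one unit equally over its edges of color $\s(v)$ in $G$. By (W1), at least $q|S|/2$ units reach $W$. The irregular vertices of $W$ get at most $2\tau^{-2}d^{-0.049}n\le q|S|/4$ of these. Every other vertex of $W$ gets $O(q^{3/2}K)$, by the third kind of function above. Hence $|N_F(S)|\ge10|S|$.
\end{itemize}

The two sides of $F$ have the same size $N$, and $N\ge(1-q^{0.8})qn$. If $F$ has no perfect matching, then there are sets $S\subseteq A$ and $T\subseteq B$ of its vertices, with no edge of $F$ between them, such that $|S|+|T|>N$. By what we have just shown, both $S\cap W$ and $T\cap W$ have size greater than $\rho^2qn$. There are only $O(q^{3/2}n)$ holes, so these two sizes sum to more than $(1-\z)qn$. Now (W5) and our choice of $\cF'$ give an edge of $F$ between $S$ and $T$. This contradiction completes the proof of Theorem \ref{th2}.\qed

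\section{Proof of Theorem \ref{th1}}\label{random}
Let $\alpha$ be given by Theorem \ref{th2} for $\e/2$ and $\k=1/3$; we may assume that $\alpha<1/20$. In part (b) we pass to the bipartite double cover, as in Corollary \ref{cor}. In both parts, then, we have a bipartite graph with at most $(1-\e)\delta(G)$ edges of each color.

Call a vertex {\em atypical} if its degree is not $(1\pm\alpha/2)np$. The following hold w.h.p.
\begin{itemize}
\item $\delta(G)\to\infty$ and $\delta(G)\le(1+o(1))np$.
\item No vertex has $k_1=\lceil60/\alpha^2\rceil$ atypical neighbors. Indeed, by the Chernoff bound this fails with probability at most $n(2np\,e^{-\alpha^2np/20})^{k_1}=o(1)$.
\item $e(S,T)\le p|S||T|+O(\sqrt{np|S||T|})$ for all $S,T$. This holds because, for $np\ge\log n$, the adjacency matrix differs from its expectation by $O(\sqrt{np})$ in operator norm w.h.p. \cite[Theorem 5.2]{LR}.
\end{itemize}

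Give an edge weight $1/(np)$ if neither end is atypical, weight $1/\deg(v)$ if only its end $v$ is atypical, and weight zero otherwise. All weights are at most $(1+o(1))/\delta(G)$, which gives (ii). Each vertex has total $1\pm\alpha/2\pm O(k_1/\delta(G))$, which gives (i).

The edges from the atypical vertices of $S$ to $T$ have weight at most
$$\min\{|S|,\,k_1|T|/\delta(G)\}\le\sqrt{k_1|S||T|/\delta(G)},$$
and the same holds with $S$ and $T$ interchanged. Hence $w(S,T)\le|S||T|/n+o(\sqrt{|S||T|})$. This gives (iii), and (iv) follows from \eqref{auto}. Theorem \ref{th2} now applies, simultaneously for all colorings. This proves Theorem \ref{th1}.\qed

It remains to check that (a) is best possible. We may assume that $\e$ is small. The degrees on one side of $G_{n,n,p}$ are independent, with a binomial distribution function $\Phi$. Comparing consecutive terms gives $\Phi(j)\ge(1+\e/20)\Phi(j-1)$ for $j\le(1-\e/20)np$. Let $j_0$ be least with $n\Phi(j_0)\ge1$, and let $j_1=\min\{j_0,(1-\e/10)np\}$. Then $j_1\to\infty$, and
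$$n\Phi((1-\e/30)j_1)\to0,\qquad n\Phi((1+\e/5)j_1)\to\infty.$$
So w.h.p. there are $m=\lceil4/\e\rceil+1$ vertices on one side with degree at most $(1+\e/3)\delta(G)$. Divide the edges at these vertices evenly among $m-1$ colors, and give every other edge a color of its own. This coloring is $(1+\e)\delta(G)$-bounded and has no rainbow perfect matching.

\end{document}
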